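# Groups Quasi-isometric to $\mathbf H^2\times\mathbf R$: a Proof by Way of the Center

Claude

*Autonomous unpublished manuscript*

## Introduction

A basic problem in Gromov's program is to recover the algebra of a finitely generated group from a space that it resembles in the large. For $\mathbf H^2\times\mathbf R$ this problem was solved by Rieffel [14] and by Kapovich and Leeb [9]. This paper gives a short proof of their theorem, in which the normal subgroup corresponding to the factor $\mathbf R$ is found by the pigeonhole principle.

**Theorem.** *Let $\Gamma$ be a finitely generated group quasi-isometric to $\mathbf H^2\times\mathbf R$. Then there is an exact sequence*
$$1\to A\to\Gamma\to G\to 1$$
*in which $A$ is virtually infinite cyclic and $G$ is a discrete cocompact subgroup of $\operatorname{Isom}(\mathbf H^2)$. In particular, $G$ contains a cocompact Fuchsian group of index at most two.*

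The earlier proofs project a quasiaction of $\Gamma$ to $\mathbf H^2$, conjugate it to an isometric action, and only then show that the image is discrete. Since the image might a priori be dense, the conjugation requires Hinkkanen's theorem on nondiscrete quasisymmetric groups [6], in addition to the convergence group theorem of Tukia [16], Gabai [3] and Casson–Jungreis [1]. Rieffel excludes a dense image by a growth estimate built from Selberg's lemma, the Zassenhaus lemma, Tits's construction of free subgroups, and a count of iterated commutators. Kleiner and Leeb [10], who treat products of nilpotent groups with symmetric spaces, also use Hinkkanen's theorem and a growth estimate for small elements of a Lie group. Margolis [11] extends the result to $\mathbf Z$-by-hyperbolic groups, relying on the estimate of Kleiner and Leeb when the base is a symmetric space.

We reverse the order, and construct the cyclic subgroup before there is any isometric action on $\mathbf H^2$. The question of discreteness then never arises, and Hinkkanen's theorem, the growth estimates and the tools behind them are not needed. Nor do we use asymptotic cones. Two results are quoted: the Morse lemma, and the quasi-isometric rigidity of $\mathbf H^2$ itself. The second is deep, but it is a special case of the Theorem (Note 1.4), so no proof can avoid it. We apply it once, in the last step.

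Section 1 states the quoted results, and Section 2 sets up the quasiaction. Section 3 shows that the quasiaction coarsely preserves vertical lines. Section 4, which contains the new argument, shows that a subgroup $\Gamma^+$ of index at most two has its center at finite Hausdorff distance from a vertical line. Section 5 divides by this center.

The idea of Section 4 is as follows. Suppose that $g$ preserves the upward direction and raises some point by a large amount $m$. Then every step in the orbit of that point rises by an amount comparable to $m$. But no orbit of $g$ travels faster, on average, than a constant times the word length of $g$. So $g$ has bounded displacement along a vertical line, which says that the elements near that line conjugate $g$ in only finitely many ways. Infinitely many of these elements must then conjugate all the generators in the same way, and their ratios are central.

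Several ingredients are borrowed. The conclusion of Section 3 is known [14, 9, 8], and the packing argument by which we prove Lemma 3.2 is Rieffel's. Lemma 3.3 is standard; see [14, Lemma 4.4], and [17], where the property is called tameness. Proposition 4.2 is a coarse relative of the classical arguments of Poincaré and Hölder on translation numbers (see [4]). The pigeonhole step is the one which shows that a finitely generated group with finite conjugacy classes has a center of finite index [12]. We know of no earlier use of these last two ideas in the present problem.

## 1. Background and Definitions

**Definition 1.1.** Let $\lambda\ge1$. A map $f$ between metric spaces is a *$\lambda$-quasi-isometric embedding* if, for all $a$ and $b$,
$$\tfrac1\lambda\, d(a,b)-\lambda\le d(f(a),f(b))\le\lambda\, d(a,b)+\lambda .$$
It is a *quasi-isometry* if, in addition, a bounded neighborhood of its image is the whole target.

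A finitely generated group carries the word metric $|u^{-1}v|$, where $|\cdot|$ is word length in a fixed finite generating set. Left translations are isometries of this metric, and its balls are finite.

**Theorem 1.2 (Morse lemma; see [5, Chapter 5] or [2, Chapter 11]).** *For each $\lambda$ there is a $D$ such that the image of any $\lambda$-quasi-isometric embedding $\mathbf R\to\mathbf H^2$ is within Hausdorff distance $D$ of a complete geodesic.*

**Theorem 1.3 (Tukia [16], Gabai [3], Casson–Jungreis [1]; see [7, Lecture 4]).** *A finitely generated group quasi-isometric to $\mathbf H^2$ admits a homomorphism with finite kernel onto a discrete cocompact subgroup of $\operatorname{Isom}(\mathbf H^2)$.*

**Note 1.4.** Let $Q$ be quasi-isometric to $\mathbf H^2$, and apply the main theorem to $Q\times\mathbf Z$. Since $G$ has trivial center, the factor $\mathbf Z$ lies in $A$, necessarily with finite index. Hence $Q$ maps onto $G$ with finite kernel. So Theorem 1.3 is the case of the main theorem in which the cyclic subgroup is given in advance as a direct factor.

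## 2. A quasiaction of $\Gamma$ on $\mathbf H^2\times\mathbf R$

Let $X=\mathbf H^2\times\mathbf R$, with the product Riemannian metric $d$. We write $p=(\pi(p),t(p))$, and call $t(p)$ the *height* of $p$. The *horizontal distance* between $p$ and $q$ is $h(p,q)=d(\pi(p),\pi(q))$. Both $h(p,q)$ and $|t(p)-t(q)|$ are at most $d(p,q)$, and their sum is at least $d(p,q)$.

From now on $\Gamma$ is a finitely generated group with a quasi-isometry $\Gamma\to X$. As $\Gamma$ is countable, we can make this map injective by moving each image point a distance at most $1$. We then regard $\Gamma$ as a subset of $X$. After a vertical translation, the identity element is $e=(o,0)$ for some $o\in\mathbf H^2$.

Choose a map $r:X\to\Gamma$ that fixes $\Gamma$ pointwise and moves all points a bounded distance. For $g\in\Gamma$ and $p\in X$, put
$$gp=g\,r(p).$$
This extends the multiplication of $\Gamma$, and the identity $g(g'p)=(gg')p$ holds exactly. Each map $p\mapsto gp$ is the composite of $r$, an isometry of the word metric, and the inclusion of $\Gamma$ in $X$. This gives the following.

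**Observation 2.1.** *There is a constant $K\ge1$ such that*

1. *the inclusion of $\Gamma$, with its word metric, in $X$ is a $K$-quasi-isometric embedding;*
2. *for every $g\in\Gamma$, the map $p\mapsto gp$ is a $K$-quasi-isometric embedding of $X$ in itself;*
3. *$d(ep,p)\le K$ for every $p\in X$.*

## 3. The quasiaction coarsely preserves vertical lines

All constants in this section depend only on $K$, unless otherwise stated. We first show that the image of a vertical line drifts horizontally at most logarithmically. The Morse lemma then improves this to a uniform bound.

**Estimate 3.1.** *A maximal $M$-separated subset of a hyperbolic disk of radius $R$ has at least $(\cosh R-1)/(\cosh M-1)$ points. A $1$-separated set of diameter at most $R$ in the Euclidean plane has at most $(2R+1)^2$ points.*

Both statements follow by comparing areas. In the first case the disks of radius $M$ about the points cover the given disk. In the second the open disks of radius $1/2$ are disjoint.

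**Lemma 3.2.** *There is a constant $C$ such that, if $p$ and $q$ lie on one vertical line and $g\in\Gamma$, then*
$$h(gp,gq)\le C\log(2+d(p,q)).$$

*Proof.* Write $p=(x,a)$ and $q=(x,b)$, and put
$$L=|a-b|,\qquad w=h(gp,gq),\qquad R=\frac{w}{2K}-2 .$$
We may assume $R>0$, since otherwise $w\le4K$. From $w\le KL+K$ we get $R\le L$.

Let $\alpha$ be the perpendicular bisector of the segment from $\pi(gp)$ to $\pi(gq)$. Then $P=\alpha\times\mathbf R$ is an isometrically embedded Euclidean plane. It separates $gp$ from $gq$, and has distance $w/2$ from each.

Let $Y$ be a maximal $6K^2$-separated subset of the disk of radius $R$ about $x$, and let $y\in Y$. The points $g(y,a)$ and $g(y,b)$ are within $KR+K<w/2$ of $gp$ and $gq$ respectively, so they lie on opposite sides of $P$. Walk vertically from $(y,a)$ to $(y,b)$ in steps of length at most $1$. The image of the walk has steps of length at most $2K$. Hence there are a point $p_y$ of the walk and a point $c_y\in P$ with $d(gp_y,c_y)\le2K$.

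For distinct $y,y'\in Y$ we have $6K^2\le d(p_y,p_{y'})\le 2R+L\le3L$, and therefore
$$1\le 6K-K-4K\le d(c_y,c_{y'})\le 3KL+5K .$$
By Estimate 3.1,
$$\frac{\cosh R-1}{\cosh (6K^2)-1}\le \#Y\le(6KL+10K+1)^2 .$$
So $R$ is at most $2\log(2+L)$ plus a constant. Since $w=2K(R+2)$, the lemma follows. ∎

**Lemma 3.3.** *For each $\lambda$ there is a constant $B=B(\lambda)$ with the following property. If $f,f':\mathbf H^2\to\mathbf H^2$ are $\lambda$-quasi-isometric embeddings and $\sup_x d(f(x),f'(x))$ is finite, then this supremum is at most $B$.*

*Proof.* Let $D$ be given by Theorem 1.2. Complete geodesics of $\mathbf H^2$ at finite Hausdorff distance coincide. So for every complete geodesic $\ell$, the sets $f(\ell)$ and $f'(\ell)$ are within Hausdorff distance $2D$ of each other.

Given $x$, take perpendicular geodesics $\ell_1,\ell_2$ through $x$, and points $y_i\in\ell_i$ with $d(f(y_i),f'(x))\le2D$. Then $d(f(y_1),f(y_2))\le 4D$. Since $x$ is the point of $\ell_2$ nearest to $y_1$,
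$$d(y_1,x)\le d(y_1,y_2)\le\lambda(4D+\lambda).$$
Hence $d(f(x),f'(x))\le\lambda^2(4D+\lambda)+\lambda+2D$. ∎

**Proposition 3.4.** *There are constants $\lambda$ and $E$ such that, for every $g\in\Gamma$,*

1. *for each $s\in\mathbf R$, the map $f_s(x)=\pi(g(x,s))$ is a $\lambda$-quasi-isometric embedding of $\mathbf H^2$ in itself;*
2. *$h(gp,gq)\le K\,h(p,q)+E$ for all $p,q\in X$.*

*Proof.* Any points $p$ and $q$ are joined by a horizontal segment of length $h(p,q)$ followed by a vertical segment of length at most $d(p,q)$. Applying Lemma 3.2 to the element $g^{-1}$ and the vertical segment gives
$$h(g^{-1}p,g^{-1}q)\le K\,h(p,q)+K+C\log(2+d(p,q)).$$
Take $p=g(x,s)$ and $q=g(y,s)$, and let $\delta=d(x,y)$. Then $d(p,q)\le K\delta+K$. Also $g^{-1}p$ and $g^{-1}q$ are within $K$ of $(x,s)$ and $(y,s)$. Thus
$$\delta-2K\le K\,d(f_s(x),f_s(y))+K+C\log(2+K+K\delta).$$
The last term is at most $\delta/2$ plus a constant, so $d(f_s(x),f_s(y))$ is at least $\delta/2K$ minus a constant. It is also at most $K\delta+K$. This proves (1).

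For any $s$ and $s'$, the maps $f_s$ and $f_{s'}$ are everywhere within $K|s-s'|+K$ of each other. By Lemma 3.3 they are within $B(\lambda)$ of each other. So for $p=(x,s)$ and $q=(y,s')$,
$$h(gp,gq)=d(f_s(x),f_{s'}(y))\le K\,d(x,y)+K+B(\lambda).$$
This is (2), with $E=K+B(\lambda)$. ∎

## 4. The center of $\Gamma^+$ lies along a vertical line

### The subgroup preserving the upward direction

For $R\ge0$, put $L(R)=2K(KR+E+5K)$ and
$$\Omega_R=\{(p,q)\in X\times X:\ h(p,q)\le R,\ \ t(q)-t(p)\ge L(R)\}.$$
This set is path connected. Indeed, we can slide $q$ horizontally until it is directly above $p$, and the vertical pairs in $\Omega_R$ form a copy of $X\times[L(R),\infty)$.

**Lemma 4.1.** *There is a homomorphism $\sigma:\Gamma\to\{\pm1\}$ such that, for all $g\in\Gamma$, $R\ge 0$ and $(p,q)\in\Omega_R$,*
$$\sigma(g)\,\bigl(t(gq)-t(gp)\bigr)\ge\frac{t(q)-t(p)}{2K}.$$

*Proof.* Let $(p,q)\in\Omega_R$, and put $m=t(q)-t(p)$ and $\Delta=t(gq)-t(gp)$. By Proposition 3.4 and the choice of $L(R)$,
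$$|\Delta|\ge d(gp,gq)-h(gp,gq)\ge\frac mK-K-(KR+E)\ge\frac m{2K}+4K .$$
Moving each of $p$ and $q$ by at most $1$ changes $\Delta$ by at most $4K$. So, for fixed $g$, the sign of $\Delta$ is locally constant on $\Omega_R$, and hence constant. Any two of the sets $\Omega_R$ intersect, so this sign depends only on $g$. Call it $\sigma(g)$. The stated inequality follows.

Now let $g,g'\in\Gamma$, and take $q$ directly above $p$ at distance $2K\,L(E)$. Then $(p,q)\in\Omega_0$ and $h(g'p,g'q)\le E$. By the inequality just proved, $\Omega_E$ contains $(g'p,g'q)$ if $\sigma(g')=1$, and contains $(g'q,g'p)$ if $\sigma(g')=-1$. In both cases $t(gg'q)-t(gg'p)$ has sign $\sigma(g)\sigma(g')$. Thus $\sigma(gg')=\sigma(g)\sigma(g')$. ∎

Let $\Gamma^+=\ker\sigma$. It has index at most two in $\Gamma$, so it is finitely generated.

### Elements near a vertical line give finitely many conjugates

**Proposition 4.2.** *For every $g\in\Gamma^+$ and $R\ge0$, the set*
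$$\{u^{-1}gu:\ u\in\Gamma,\ h(u,e)\le R\}$$
*is finite.*

*Proof.* The length $|u^{-1}gu|$ is the word distance from $u$ to $gu$. So it suffices to bound $d(u,gu)$ independently of $u$. By Proposition 3.4,
$$h(u,gu)\le h(u,e)+h(e,g)+h(g,gu)\le R+h(e,g)+KR+E .$$
Call the right side $R'$; it does not depend on $u$. It remains to bound $m=t(gu)-t(u)$.

Suppose that $|m|\ge L(R')$. Then one of the pairs $(u,gu)$ and $(gu,u)$ lies in $\Omega_{R'}$. Apply Lemma 4.1 to this pair and to the elements $g^n$, all of which lie in $\Gamma^+$. We find that every difference
$$t(g^{n+1}u)-t(g^nu)$$
has the sign of $m$ and has absolute value at least $|m|/2K$. Summing over $0\le n<N$ gives
$$\frac{N|m|}{2K}\le d(u,g^Nu)\le K\,|u^{-1}g^Nu|+K\le K\bigl(N|g|+2|u|\bigr)+K .$$
Divide by $N$ and let $N\to\infty$. The term involving $|u|$ disappears, leaving $|m|\le2K^2|g|$.

In all cases, therefore, $d(u,gu)\le R'+\max\{L(R'),\,2K^2|g|\}$. ∎

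Let $Z$ be the center of $\Gamma^+$, and let $V=\{o\}\times\mathbf R$ be the vertical line through $e$.

**Theorem 4.3.** *The Hausdorff distance between $Z$ and $V$ is finite.*

*Proof.* Choose $R$ so that every point of $X$ is within $R$ of an element of $\Gamma^+$. Then every point of $V$ is within $R$ of the set
$$T=\{u\in\Gamma^+:\ h(u,e)\le R\}.$$
Let $g_1,\dots,g_k$ generate $\Gamma^+$. By Proposition 4.2, the tuple
$$(u^{-1}g_1u,\ \dots,\ u^{-1}g_ku)$$
takes only finitely many values as $u$ ranges over $T$. Choose a finite set $F\subset T$ on which all of these values occur. If $u\in T$ and $v\in F$ give the same tuple, then $z=uv^{-1}$ commutes with every $g_i$, so $z\in Z$. Moreover $d(z,u)\le K|v|+K$. Hence $T$, and with it $V$, lies in a bounded neighborhood of $Z$.

Conversely, let $z\in Z$. For every $u\in\Gamma^+$,
$$d(u,zu)\le K|u^{-1}zu|+K=K|z|+K .$$
Since every point of $X$ is within $R$ of such a $u$, it follows that $\sup_{p\in X}d(p,zp)$ is finite. So the map $f(x)=\pi(z(x,0))$ is at finite distance from the identity of $\mathbf H^2$. It is a $\lambda$-quasi-isometric embedding by Proposition 3.4, and Lemma 3.3 now gives
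$$d(z,V)=d(f(o),o)\le B(\lambda).$$
This bound does not depend on $z$. ∎

## 5. The quotient $\Gamma/Z$ is quasi-isometric to $\mathbf H^2$

The subgroup $Z$ is characteristic in the normal subgroup $\Gamma^+$, so it is normal in $\Gamma$. It remains to identify $Z$ and $\Gamma/Z$.

**Lemma 5.1.** *The group $Z$ is virtually infinite cyclic.*

*Proof.* Let $H$ exceed the Hausdorff distance between $Z$ and $V$. For each integer $n$ choose $z_n\in Z$ within $H$ of $(o,n)$, taking $z_0=e$. Consecutive $z_n$ are within $2H+1$ of each other, and each element of $Z$ is within $2H+1$ of some $z_n$. So there is a finite set $S\subset Z$ that contains all the elements $z_n^{-1}z_{n+1}$ and satisfies $Z=\bigcup_n z_nS$. In particular $S$ generates $Z$.

Since $K|z_n|+K\ge|n|-H$, the group $Z$ is infinite and has only $O(N)$ elements of word length at most $N$ in $\Gamma$. It therefore contains no copy of $\mathbf Z^2$. Being finitely generated and abelian, it is the product of $\mathbf Z$ and a finite group. ∎

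**Lemma 5.2.** *The group $\Gamma/Z$ is quasi-isometric to $\mathbf H^2$.*

*Proof.* For nonnegative functions $a$ and $b$ of $u,v\in\Gamma$, write $a\asymp b$ if $a\le cb+c$ and $b\le ca+c$ for some constant $c$. With $w=u^{-1}v$, we have
$$h(u,v)\ \asymp\ h(e,w)\ =\ d(w,V)\ \asymp\ d(w,Z)\ \asymp\ \min_{z\in Z}|z^{-1}w| .$$
The first comparison is Proposition 3.4(2), applied to $u$ and to $u^{-1}$. The second is Theorem 4.3, and the third is Observation 2.1(1).

The last quantity is the word distance from $uZ$ to $vZ$ in $\Gamma/Z$. Choose a representative $u$ for each coset. Then $uZ\mapsto\pi(u)$ is a quasi-isometric embedding. The same comparison shows that the cosets have projections to $\mathbf H^2$ of uniformly bounded diameter. As every point of $\mathbf H^2$ is within $K$ of $\pi(\Gamma)$, the embedding is a quasi-isometry. ∎

We can now prove the theorem of the introduction.

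**Theorem 5.3.** *There is an exact sequence $1\to A\to\Gamma\to G\to1$ with $A$ virtually infinite cyclic and $G$ a discrete cocompact subgroup of $\operatorname{Isom}(\mathbf H^2)$.*

*Proof.* By Lemma 5.2 and Theorem 1.3, $\Gamma/Z$ maps with finite kernel onto such a group $G$. The kernel $A$ of $\Gamma\to G$ contains $Z$ with finite index, so it is virtually infinite cyclic by Lemma 5.1. ∎

The result is also often stated in terms of lattices. We include the standard deduction.

**Corollary 5.4.** *The group $\Gamma$ has a normal subgroup of finite index that is isomorphic to a cocompact lattice in $\operatorname{Isom}(\mathbf H^2\times\mathbf R)$ or in $\operatorname{Isom}(\widetilde{SL}(2,\mathbf R))$.*

*Proof.* Let $Z_0\subset Z$ be infinite cyclic. The map $\Gamma^+/Z_0\to G$ has finite kernel and an image of finite index, and $G$ is virtually a closed orientable surface group (see [13] or [15]). So some subgroup of finite index in $\Gamma^+/Z_0$ is a central extension of such a surface group $\Sigma$ by a finite abelian group $W$. The class of this extension in $H^2(\Sigma;W)\cong W$ is multiplied by the degree on passing to a finite cover. The extension therefore splits over a subgroup $\Sigma'$ of index $\#W$.

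The preimage in $\Gamma^+$ of this copy of $\Sigma'$ is a central extension of $\Sigma'$ by $\mathbf Z$. It is thus the fundamental group of a circle bundle over a closed hyperbolic surface. Such a bundle is modeled on $\mathbf H^2\times\mathbf R$ if its Euler number vanishes, and on $\widetilde{SL}(2,\mathbf R)$ otherwise [15, Theorem 5.3]. The normal core of this preimage in $\Gamma$ is the required subgroup. ∎
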